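\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spec}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Par}{\mathcal P}
\newcommand{\Pt}{\widetilde P}
\newcommand{\la}{\lambda}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\hyp}[3]{\biggl[\genfrac{}{}{0pt}{}{#1}{#2};#3\biggr]}

\begin{document}

\title[The $\gsl_3$ $q$-binomial theorem]
{The Pieri rule, bisymmetric functions and \\
the $\gsl_3$ $q$-binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Warnaar's $\gsl_3$ $q$-binomial theorem, which
evaluates a double sum over Macdonald polynomials coupled by a bisymmetric
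function. As a function of the outer summation index, the inner sum obeys
the Pieri recurrence, and so it is a Macdonald polynomial times an infinite
product. Both types of the theorem follow at once. The proof needs no
Littlewood--Richardson coefficients, skew polynomials, complementation
formulae or special values of the bisymmetric function.
\end{abstract}

\maketitle

\section{Introduction}
Much of the theory of basic hypergeometric series \cite{GR04} grows out of
the $q$-binomial theorem
\[
\sum_{k=0}^{\infty}\frac{(a)_k}{(q)_k}\,z^k=\frac{(az)_{\infty}}{(z)_{\infty}},
\]
where $(a)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$.
Kaneko \cite[Theorem 3.5]{Kaneko96} and Macdonald \cite{MacdonaldII}
lifted this sum to the Macdonald polynomials $P_{\la}$ in any number of
variables. In the notation of Section~\ref{secMac}, their result is
\begin{equation}\label{KM}
\sum_{\la}t^{n(\la)}\frac{(a)_{\la}}{c'_{\la}}\,P_{\la}(x)
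=\prod_{i}\frac{(ax_i)_{\infty}}{(x_i)_{\infty}}.
\end{equation}
The Selberg integral is a limiting case of \eqref{KM}.

A series that plays the same role for the $\gsl_3$ Selberg integral of
Tarasov and Varchenko \cite{TV03} was found by Warnaar \cite{W08}.
Its summand, recalled in Section~\ref{secSeries}, contains
$P_{\la}(x_1,\dots,x_m)$ and $P_{\mu}(y_1,\dots,y_n)$, where
$0\leq m\leq n$, and a bisymmetric function $F$ that couples $\la$ to $\mu$.
There are two versions, Type~I ($\sigma=0$) and Type~II ($\sigma=1$).
The main theorem of \cite{W08} says that, when $y=z(1,t,\dots,t^{n-1})$,
\begin{equation}\label{main}
{_1\Phi_0}\hyp{a}{\text{--}}{q,t;x,y}
=\prod_{i=1}^m\frac{(azq^{-\sigma}t^{m-1}x_i)_{\infty}}
{(zq^{-\sigma}t^{m-1}x_i)_{\infty}}
\prod_{i=1}^{n-m}\frac{(azt^{n-i})_{\infty}}{(zt^{n-i})_{\infty}}.
\end{equation}

Warnaar deduces \eqref{main} from an identity for
$q,t$-Littlewood--Richardson coefficients \cite[Theorem 4.1]{W08}.
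To obtain it he specializes a Cauchy identity, applies evaluation symmetry
three times, expands in skew polynomials and Littlewood--Richardson
coefficients, and then passes to complementary partitions, using
transformation formulae from \cite{BF99,W05}. A separate evaluation of $F$
and the reduction of a fourfold sum over partitions finish the argument.
The later treatments of such series that we know of omit $F$ but keep this
mechanism. It is repeated in \cite{W09} and extended by a parameter in
\cite{W10}, and the outcome is quoted by Albion, Rains and Warnaar
\cite{ARW21}.

In this paper we replace that argument by a recurrence. Apart from $F$, the
two partitions interact through a product $K_{\la\mu}$ that depends only on
the differences $\la_i-\mu_j$. The function $F$ appears when Macdonald's
difference operator acts on $K_{\la\mu}$, whether by lowering $\la$ or by
raising $\mu$. By the Pieri rule, lowering $\la$ just multiplies the sum
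over $\la$ by a polynomial. Hence this sum satisfies the Pieri recurrence in
$\mu$, and is determined by its value at $\mu=0$, which is given by
\eqref{KM}. Every fact we assume is a standard one that is also assumed in
\cite{W08}, and no result proved in that paper is used.

The underlying idea, that a Cauchy kernel together with summation by parts
carries eigenfunctions in $m$ variables to eigenfunctions in $n$ variables,
is that of Mimachi and Noumi \cite{MN97}. See also \cite{NS12,HR14} and, for
its use in the spectral variables of the hyperbolic Ruijsenaars system,
\cite{BDKK23}. Our contribution is to recognize the inner sum of the
$\gsl_3$ series as a transform of this kind, acting on the labels of the
polynomials.

\subsection{Outline}
Section~\ref{secMac} lists the facts about Macdonald polynomials that we
need, including the Pieri rule in two normalizations.
Section~\ref{secF} expresses $F$ in two ways through shifts of
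$K_{\la\mu}$. In Section~\ref{secId} we set up and solve the recurrence, and
in Section~\ref{secSeries} we read off \eqref{main}.

\section{Macdonald polynomials}\label{secMac}

\subsection{Preliminaries}
Fix integers $0\leq m\leq n$, and let $x=(x_1,\dots,x_m)$,
$y=(y_1,\dots,y_n)$ and $\F=\Q(q,t)$. This section is written for $m$
variables, and will also be used for $n$ variables.

Let $\Par_m$ be the set of partitions with at most $m$ parts, regarded as
vectors in $\Z^m$. We put $\abs{\la}=\sum_i\la_i$ and
$n(\la)=\sum_i(i-1)\la_i$, and write $\la'$ for the conjugate of $\la$.
A subset $I$ of $[m]=\{1,\dots,m\}$ is identified with its indicator vector
$(I_1,\dots,I_m)$, so that $\la\pm I\in\Z^m$. For $\la\in\Z^m$ set
\[
\spec{\la}=(q^{\la_1}t^{m-1},q^{\la_2}t^{m-2},\dots,q^{\la_m}),
\]
and let $\spec{\la}^{-1}$ be the vector of reciprocals.

The $q$-shifted factorial is defined for all $N\in\Z$ by $(b)_0=1$ and
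$(b)_{N+1}=(1-bq^N)(b)_N$. For $\la\in\Par_m$ let
\[
(b)_{\la}=\prod_{i=1}^m(bt^{1-i})_{\la_i},\qquad
c'_{\la}=\prod_{(i,j)\in\la}\bigl(1-q^{\la_i-j+1}t^{\la'_j-i}\bigr).
\]
Collecting the factors of $c'_{\la}$ by rows gives
\cite[Proposition 3.2]{Kaneko96}
\begin{equation}\label{cp}
\frac{(qt^{m-1})_{\la}}{c'_{\la}}=\prod_{1\leq i<j\leq m}
\frac{(qt^{j-i})_{\la_i-\la_j}}{(qt^{j-i-1})_{\la_i-\la_j}}.
\end{equation}

\subsection{The Pieri rule}
The Macdonald polynomials $P_{\la}(x)=P_{\la}(x;q,t)$, $\la\in\Par_m$, are a
basis of the algebra $\Lambda_m$ of symmetric polynomials in $x$ over $\F$.
They are homogeneous of degree $\abs{\la}$, and
\cite[Section VI.6]{Macdonald95}
\begin{equation}\label{PS}
P_{\la}(\spec{0})=t^{n(\la)}\prod_{1\leq i<j\leq m}
\frac{(t^{j-i+1})_{\la_i-\la_j}}{(t^{j-i})_{\la_i-\la_j}}.
\end{equation}
We use the two normalizations
\[
\Pt_{\la}(x)=\frac{P_{\la}(x)}{P_{\la}(\spec{0})},\qquad
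R_{\la}(x)=t^{n(\la)}\frac{(qt^{m-1})_{\la}}{c'_{\la}}\,P_{\la}(x).
\]

For $I\subseteq[m]$ let
\begin{equation}\label{A}
A_I(x)=t^{\binom{\abs{I}}{2}}\prod_{\substack{i\in I\\ j\notin I}}
\frac{tx_i-x_j}{x_i-x_j}
=\prod_{1\leq i<j\leq m}\frac{t^{I_i}x_i-t^{I_j}x_j}{x_i-x_j}.
\end{equation}
For $\la\in\Par_m$ and either choice of sign,
\begin{equation}\label{Azero}
A_I(\spec{\la}^{\pm1})=0\quad
\text{if $\la\pm I$ is not weakly decreasing.}
\end{equation}
Indeed, some $i$ then has $\la_i=\la_{i+1}$ and $I_{i+1}-I_i=\pm1$, and the
pair $(i,i+1)$ contributes a zero to the last product in \eqref{A}.

If $T_{q,x_i}$ denotes the shift $x_i\mapsto qx_i$, then Macdonald's operator
\[
D_x(u)=\sum_{I\subseteq[m]}(-u)^{\abs{I}}A_I(x)\prod_{i\in I}T_{q,x_i}
\]
satisfies \cite[(VI.4.15)]{Macdonald95}
\begin{equation}\label{eigen}
D_x(u)P_{\la}(x)=P_{\la}(x)\prod_{i=1}^m(1-uq^{\la_i}t^{m-i}).
\end{equation}
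The Pieri rule \cite[Section VI.6]{Macdonald95} is the dual statement: for
$\nu\in\Par_m$,
\begin{equation}\label{Pieri}
\Pt_{\nu}(x)\prod_{i=1}^m(1-ux_i)
=\sum_{I:\,\nu+I\in\Par_m}(-u)^{\abs{I}}A_I(\spec{\nu})\,\Pt_{\nu+I}(x).
\end{equation}
To obtain it in this form, put $x=\spec{\nu}$ in \eqref{eigen}, and use
\eqref{Azero} and the symmetry
$\Pt_{\la}(\spec{\nu})=\Pt_{\nu}(\spec{\la})$ \cite[(VI.6.6)]{Macdonald95}.
This gives \eqref{Pieri} at the points $x=\spec{\la}$, $\la\in\Par_m$, which
are Zariski dense.

In the second normalization the rule has the same shape.

\begin{lemma}\label{lemPieri}
For $\nu\in\Par_m$,
\[
R_{\nu}(x)\prod_{i=1}^m(1-ut^{m-1}x_i)
=\sum_{I:\,\nu+I\in\Par_m}(-u)^{\abs{I}}A_I(\spec{\nu+I}^{-1})\,R_{\nu+I}(x).
\]
\end{lemma}

\begin{proof}
By \eqref{cp}, \eqref{PS} and
$2n(\la)=(m-1)\abs{\la}-\sum_{i<j}(\la_i-\la_j)$, we have
$R_{\la}(x)=\Delta_{\la}\Pt_{\la}(t^{m-1}x)$, where
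\[
\Delta_{\la}=\prod_{1\leq i<j\leq m}d_{j-i}(\la_i-\la_j),\qquad
d_k(N)=t^{-N}\frac{(t^{k+1})_N(qt^k)_N}{(t^k)_N(qt^{k-1})_N}.
\]
In view of \eqref{Pieri}, it is enough to show that
\[
\Delta_{\nu}A_I(\spec{\nu})=\Delta_{\la}A_I(\spec{\la}^{-1})
\quad\text{for $\la=\nu+I\in\Par_m$.}
\]
We compare the contributions of a pair $i<j$ to the two sides. If $I_i=I_j$
they are identical. If $(I_i,I_j)=(1,0)$, put $k=j-i$, $N=\nu_i-\nu_j$ and
$s=q^Nt^k$. The contributions are
\[
d_k(N)\,\frac{1-ts}{1-s}\quad\text{and}\quad d_k(N+1)\,\frac{t-qs}{1-qs},
\]
and these are equal by the definition of $d_k$. If $(I_i,I_j)=(0,1)$, the
same two expressions occur in the opposite order, with $N=\la_i-\la_j$.
\end{proof}

\section{The bisymmetric function $F$}\label{secF}

\subsection{Definitions and results}\label{secDR}
Following Kirillov and Noumi \cite{KN99}, let
\begin{equation}\label{F}
F(u;x,y)=\sum_{I\subseteq[m]}(-u)^{\abs{I}}A_I(x)
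\prod_{i\in I}\prod_{j=1}^n\frac{1-x_iy_j}{1-tx_iy_j},
\end{equation}
and let $F(u;y,x)$ be the corresponding sum over subsets of $[n]$.
The only property of $F$ that we require is its symmetry \cite[(1.14)]{KN99}
\begin{equation}\label{KN}
F(ut^m;y,x)=F(ut^n;x,y)\prod_{j=m}^{n-1}(1-ut^j).
\end{equation}
This is immediate from the Cauchy identity \cite[(VI.4.13)]{Macdonald95},
which writes $\Pi=\prod_{i,j}(tx_iy_j)_{\infty}/(x_iy_j)_{\infty}$ as a sum
of multiples of $P_{\la}(x)P_{\la}(y)$, $\la\in\Par_m$. By \eqref{eigen},
the operators $D_y(ut^m)$ and $\prod_{j=m}^{n-1}(1-ut^j)\,D_x(ut^n)$ agree on
each term, and they multiply $\Pi$ by the two sides of \eqref{KN}.

For $\la\in\Z^m$ and $\mu\in\Z^n$ we define, as in \cite{W08}, the following
rational functions of an auxiliary variable $w$:
\begin{align}
K_{\la\mu}(w)&=\prod_{i=1}^m\prod_{j=1}^n
\frac{(wqt^{j-i+m-n-1})_{\la_i-\mu_j}}{(wqt^{j-i+m-n})_{\la_i-\mu_j}},
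\label{K}\\[1mm]
V_{\la\mu}(u,w)&=F\bigl(u;w^{-1}\spec{\la}^{-1},\spec{\mu}\bigr).\label{V}
\end{align}
The $\gsl_3$ series involves their values at $w=1$, where individual factors
can be singular. Call the pair $(\la,\mu)$ \emph{admissible} if
\[
\la_i\geq\mu_{i+n-m}\quad\text{for $1\leq i\leq m$.}
\]

\begin{lemma}\label{lemK}
Let $\la\in\Z^m$ and $\mu\in\Z^n$ be weakly decreasing. Then $K_{\la\mu}(w)$
is regular at $w=1$, and $K_{\la\mu}:=K_{\la\mu}(1)$ is nonzero exactly when
$(\la,\mu)$ is admissible.
\end{lemma}

This is a count of zeros and poles; compare \cite[Section 3]{ARW21}.
The next result shows what $V_{\la\mu}$ is doing in the series.

\begin{proposition}\label{propShift}
Let $\la\in\Par_m$ and $\mu\in\Par_n$. If $(\la,\mu)$ is admissible, then
$V_{\la\mu}(u,w)$ is regular at $w=1$. Put
$L_{\la\mu}(u)=V_{\la\mu}(u,1)K_{\la\mu}$ in this case, and
$L_{\la\mu}(u)=0$ otherwise. Then
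\begin{subequations}
\begin{align}
\sum_{I:\,\la-I\in\Par_m}(-u)^{\abs{I}}A_I(\spec{\la}^{-1})\,K_{\la-I,\mu}
&=L_{\la\mu}(ut^n),\label{down}\\
\sum_{J:\,\mu+J\in\Par_n}(-u)^{\abs{J}}A_J(\spec{\mu})\,K_{\la,\mu+J}
&=L_{\la\mu}(ut^n)\prod_{j=m}^{n-1}(1-ut^j).\label{up}
\end{align}
\end{subequations}
\end{proposition}

\subsection{Proofs of the results of Section~\ref{secDR}}

\begin{proof}[Proof of Lemma~\ref{lemK}]
At $w=1$ the function $(wqt^r)_N$ has a simple pole if $r=0$ and $N<0$, and
is finite and nonzero otherwise. The order of vanishing of \eqref{K} at
$w=1$ is therefore $\abs{Z}-\abs{S}$, where
\[
Z=\{i\in[m]:\la_i<\mu_{i+n-m}\},\qquad
S=\{i\in[m-1]:\la_i<\mu_{i+n-m+1}\}.
\]
Since $\la$ and $\mu$ are weakly decreasing, $i\in S$ implies that $i$ and
$i+1$ both lie in $Z$. If $(\la,\mu)$ is admissible, then $Z$ is empty and
so is $S$. If not, $S$ is a subset of $Z$ that misses the largest element of
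$Z$, and the order is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propShift}]
Put $\xi=w^{-1}\spec{\la}^{-1}$ and $\eta=\spec{\mu}$. Lowering
$\la_i-\mu_j$ by one multiplies the $(i,j)$ factor of \eqref{K} by
\[
\frac{1-wq^{\la_i-\mu_j}t^{j-i+m-n}}{1-wq^{\la_i-\mu_j}t^{j-i+m-n-1}}
=t\,\frac{1-\xi_i\eta_j}{1-t\xi_i\eta_j}.
\]
The shift $\la\mapsto\la-I$ does this to the $n\abs{I}$ factors with
$i\in I$, and the shift $\mu\mapsto\mu+J$ does it to the $m\abs{J}$ factors
with $j\in J$. Since $A_I(\xi)=A_I(\spec{\la}^{-1})$, definition \eqref{F}
gives
\begin{align*}
\sum_{I\subseteq[m]}(-u)^{\abs{I}}A_I(\spec{\la}^{-1})\,K_{\la-I,\mu}(w)
&=F(ut^n;\xi,\eta)\,K_{\la\mu}(w),\\
\sum_{J\subseteq[n]}(-u)^{\abs{J}}A_J(\spec{\mu})\,K_{\la,\mu+J}(w)
&=F(ut^m;\eta,\xi)\,K_{\la\mu}(w).
\end{align*}
The first line equals $V_{\la\mu}(ut^n,w)K_{\la\mu}(w)$, and by \eqref{KN}
the second is $\prod_{j=m}^{n-1}(1-ut^j)$ times the first.

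It remains to set $w=1$. By \eqref{Azero} we may discard the terms in which
$\la-I$ or $\mu+J$ is not weakly decreasing. By Lemma~\ref{lemK} the other
terms are regular at $w=1$. If $(\la,\mu)$ is admissible, then
$K_{\la\mu}\neq0$, so $V_{\la\mu}(u,w)$ is regular there as well. If
$(\la,\mu)$ is not admissible, then neither is any $(\la-I,\mu)$, so the
first sum vanishes. In both cases the first sum takes the value
$L_{\la\mu}(ut^n)$. Finally, a weakly decreasing $\la-I$ outside $\Par_m$ has
last entry $-1<\mu_n$, so that $K_{\la-I,\mu}=0$ and the term may be omitted.
\end{proof}

\section{An identity for the inner sum}\label{secId}
We can now sum over $\la$ for fixed $\mu$ and arbitrary $u$. Introduce the
$n$ letters
\[
X=X(x)=(t^{m-1}x_1,\dots,t^{m-1}x_m,t^m,t^{m+1},\dots,t^{n-1}).
\]

\begin{theorem}\label{thmInner}
For $\mu\in\Par_n$ we have, in $\F[u][[x]]$,
\begin{equation}\label{inner}
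\sum_{\la\in\Par_m}L_{\la\mu}(u)R_{\la}(x)
=\Pt_{\mu}(X)\prod_{i=1}^m(1-ut^{m-n-1}x_i)\,
\frac{(qt^{m-n-1}x_i)_{\infty}}{(x_i)_{\infty}}.
\end{equation}
\end{theorem}

This is a generating function for Warnaar's identity
\cite[Theorem 4.1]{W08}, which is thus reproved as well. To recover that
identity, replace the product on the right by the $\mu=0$ case of the sum on
the left, expand $P_{\mu}(X)$ by the branching rule, and take the coefficient
of $P_{\la}(x)$. We shall have no need to do so.

\begin{proof}[Proof of Theorem~\ref{thmInner}]
Let
\[
G_{\mu}=\sum_{\la\in\Par_m}K_{\la\mu}R_{\la}(x)\in\F[[x]].
\]
By Lemma~\ref{lemPieri}, the coefficient of $R_{\la}(x)$ in
$G_{\mu}\prod_i(1-ut^{m-1}x_i)$ is the left-hand side of \eqref{down}. Thus
\begin{equation}\label{mult}
\sum_{\la\in\Par_m}L_{\la\mu}(ut^n)R_{\la}(x)
=G_{\mu}\prod_{i=1}^m(1-ut^{m-1}x_i).
\end{equation}
Now multiply \eqref{up} by $R_{\la}(x)$, sum over $\la$, and use
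\eqref{mult}. The result is
\begin{equation}\label{rec}
\sum_{J:\,\mu+J\in\Par_n}(-u)^{\abs{J}}A_J(\spec{\mu})\,G_{\mu+J}
=G_{\mu}\prod_{j=1}^n(1-uX_j),
\end{equation}
which is the Pieri rule \eqref{Pieri} in the $n$ variables $X$.

To solve this recurrence, define an $\F$-linear map
$\varphi\colon\Lambda_n\to\F[[x]]$ by $\varphi(\Pt_{\mu})=G_{\mu}$, and let
$e_r$ be the $r$th elementary symmetric polynomial. The coefficients of
$u^r$ in \eqref{Pieri} and \eqref{rec} show that
$\varphi(e_rf)=e_r(X)\varphi(f)$ for $f=\Pt_{\mu}$, and hence for all
$f\in\Lambda_n$. As $e_1,\dots,e_n$ generate $\Lambda_n$, it follows that
$\varphi(f)=f(X)\varphi(1)$. In particular,
\[
G_{\mu}=\Pt_{\mu}(X)\,G_0.
\]
For $\mu=0$ the product over $j$ in \eqref{K} telescopes, and
$K_{\la,0}=(qt^{m-n-1})_{\la}/(qt^{m-1})_{\la}$. By \eqref{KM},
\[
G_0=\sum_{\la\in\Par_m}t^{n(\la)}\frac{(qt^{m-n-1})_{\la}}{c'_{\la}}\,P_{\la}(x)
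=\prod_{i=1}^m\frac{(qt^{m-n-1}x_i)_{\infty}}{(x_i)_{\infty}}.
\]
Inserting the last two displays into \eqref{mult} and replacing $u$ by
$ut^{-n}$ gives \eqref{inner}.
\end{proof}

\section{$\gsl_3$ basic hypergeometric series}\label{secSeries}
Let $\sigma=0$ for Type~I and $\sigma=1$ for Type~II. For an admissible pair
$(\la,\mu)\in\Par_m\times\Par_n$ put
\[
\Omega_{\la\mu}=q^{-\sigma\abs{\la}}\,
V_{\la\mu}\bigl(t^{\sigma(n-m+1)},1\bigr)\,(qt^{m-1})_{\la}\,K_{\la\mu}.
\]

\begin{definition}[Warnaar {\cite[Definition 5.1]{W08}}]
The $\gsl_3$ basic hypergeometric series is
\begin{multline}\label{series}
{_{r+1}\Phi_r}\hyp{a_1,\dots,a_{r+1}}{b_1,\dots,b_r}{q,t;x,y}
=\prod_{i=1}^m\frac{(x_i)_{\infty}}{(t^{m-n-1}x_i)_{\infty}}\\
\times\sum_{\la,\mu}t^{n(\la)+n(\mu)}\,
\frac{P_{\la}(x)}{c'_{\la}}\,\frac{P_{\mu}(y)}{c'_{\mu}}\,
\frac{(a_1)_{\mu}\cdots(a_{r+1})_{\mu}}{(b_1)_{\mu}\cdots(b_r)_{\mu}}\,
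\Omega_{\la\mu},
\end{multline}
summed over the admissible pairs in $\Par_m\times\Par_n$.
\end{definition}

We treat \eqref{series} as a formal power series in $x$ and $y$; numerical
values are discussed at the end. Theorem~\ref{thmInner} reduces it to a
single sum, in agreement with \cite[Proposition 5.1]{W08}.

\begin{proposition}\label{propSingle}
For both types, the series \eqref{series} equals
\[
\sum_{\mu\in\Par_n}\frac{t^{n(\mu)}}{c'_{\mu}}\,
\frac{(a_1)_{\mu}\cdots(a_{r+1})_{\mu}}{(b_1)_{\mu}\cdots(b_r)_{\mu}}\,
P_{\mu}(y)\,\Pt_{\mu}\bigl(X(q^{-\sigma}x)\bigr).
\]
\end{proposition}

\begin{proof}
In \eqref{inner} take $u=1$ for Type~I. For Type~II take $u=t^{n-m+1}$ and
replace $x$ by $x/q$. The linear factors are absorbed by the infinite
products, in the numerator in the first case and in the denominator in the
second. Either way,
\[
\sum_{\la:\,(\la,\mu)\text{ admissible}}
t^{n(\la)}\frac{P_{\la}(x)}{c'_{\la}}\,\Omega_{\la\mu}
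=\Pt_{\mu}\bigl(X(q^{-\sigma}x)\bigr)
\prod_{i=1}^m\frac{(t^{m-n-1}x_i)_{\infty}}{(x_i)_{\infty}},
\]
and the product cancels the prefactor in \eqref{series}.
\end{proof}

\begin{theorem}[$\gsl_3$ $q$-binomial theorem {\cite[Theorem 5.1]{W08}}]
Let $0\leq m\leq n$, $x=(x_1,\dots,x_m)$ and $y=z(1,t,\dots,t^{n-1})$.
Then \eqref{main} holds, with $\sigma=0$ for the series of Type~I and
$\sigma=1$ for the series of Type~II.
\end{theorem}

\begin{proof}
Write $Y=X(q^{-\sigma}x)$. By homogeneity,
$P_{\mu}(y)\Pt_{\mu}(Y)=P_{\mu}(zY)$. Proposition~\ref{propSingle} and
\eqref{KM} now give
\[
{_1\Phi_0}\hyp{a}{\text{--}}{q,t;x,y}
=\sum_{\mu\in\Par_n}t^{n(\mu)}\frac{(a)_{\mu}}{c'_{\mu}}\,P_{\mu}(zY)
=\prod_{j=1}^n\frac{(azY_j)_{\infty}}{(zY_j)_{\infty}},
\]
which is \eqref{main}.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item
When $m=n$ we have $X(x)=t^{n-1}x$, so the sum in
Proposition~\ref{propSingle} is symmetric in $x$ and $y$. Interchanging them
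in \eqref{main} gives the second $q$-binomial theorem
\cite[Theorem 5.2]{W08}.
\item
The formal identity implies the numerical one. Take complex parameters with
$\abs{q}<1$ for which the terms and products are defined and the double sum
in \eqref{series} converges absolutely. Replacing $(x,z)$ by $(sx,sz)$ turns
that sum into a power series in $s$ which converges absolutely for
$\abs{s}\leq1$. By the formal identity, it is the Taylor series of the
right-hand side of \eqref{main} divided by the prefactor in \eqref{series}.
This quotient is meromorphic in $s$, so the two agree for $\abs{s}<1$ and, by
continuity, at $s=1$.
\end{enumerate}

\end{document}
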